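\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rhom}{\mathit{R}\Hom}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Lie}{\text{\rm-Lie}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[A direct comparison of cohomologies of $(\varphi,\Gamma)$-modules]{A direct comparison of cohomologies of analytic $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
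\subjclass[2020]{11F80, 11S25, 22E35}
\keywords{$(\varphi,\Gamma)$-modules, Lie algebra cohomology, analytic cohomology}

\begin{abstract}
We give a simpler proof of Steingart's comparison of the $\QQ_p$-Lie algebra cohomology and the $L$-Lie algebra cohomology of an analytic $(\varphi_L,\Gamma_L)$-module. The comparison map is the wedge product of cochains, and it is an isomorphism of complexes defined over $L$. After one distribution is inverted, the same map compares continuous and analytic cohomology, including cup products. Neither Kohlhaase's comparison theorem nor Galois descent is needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be an extension of $\QQ_p$ of finite degree $d$, let $\Gamma_L\cong o_L^\times$ be the Galois group of a Lubin--Tate extension of $L$, and let $\cR_K$ be the Robba ring over a complete field $K$ with $L\subset K\subset\CC_p$. The Lie algebra of $\Gamma_L$ is $L$. It acts $\QQ_p$-linearly on any $(\varphi_L,\Gamma_L)$-module $M$ over $\cR_K$, and $M$ is called $L$-analytic if the action is $L$-linear. Such a module has two Lie algebra cohomologies, one over $\QQ_p$ and one over $L$. Taking the shifted cone of $f-1$, for an operator $f$ such as $\varphi_L$, gives complexes $C^\bullet_{f,\QQ_p\Lie}(M)$ and $C^\bullet_{f,L\Lie}(M)$. For $K$ containing a Galois closure of $L$, Steingart showed that the first is a sum of shifts of the second \cite[Theorem 1.1]{St}. We prove his theorem in the following form. Put
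$$V:=\{\lambda\in\Hom_{\QQ_p}(L,L)\mid\lambda(1)=0\},$$
an $L$-vector space of dimension $d-1$, and regard $\ext^\bullet_LV$ as a complex with zero differential.

\begin{thm}\label{thm:main}
Let $M$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_K$, and suppose that $f\in\operatorname{End}_L(M)$ commutes with the Lie algebra action. Then the wedge product is an isomorphism of complexes
$$C^\bullet_{f,L\Lie}(M)\otimes_L\ext^\bullet_LV\xrightarrow{\ \cong\ }C^\bullet_{f,\QQ_p\Lie}(M).$$
In particular
$$C^\bullet_{f,\QQ_p\Lie}(M)\cong\bigoplus_{n=0}^{d-1}C^\bullet_{f,L\Lie}(M)[-n]^{\binom{d-1}{n}}.$$
\end{thm}

The same argument gives the comparison of continuous and analytic cohomology \cite[Corollary 1.2]{St}, which in degree one is due to Fourquaux and Xie \cite[Theorem 0.2]{FX}.

\begin{cor}\label{cor:main}
For $L$-analytic $M$ there is a natural isomorphism of graded $K$-vector spaces $H^\bullet_{cts}(M)\cong H^\bullet_{an}(M)\otimes_L\ext^\bullet_LV$. For all $i\geq0$ it gives
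$$H^i_{cts}(M)\cong H^0_{an}(M)^{\binom{d-1}{i}}\oplus H^1_{an}(M)^{\binom{d-1}{i-1}}\oplus H^2_{an}(M)^{\binom{d-1}{i-2}}.$$
\end{cor}

The proof of the theorem in \cite{St} works over a Galois closure of $L$. There the Lie algebra has Berger's basis $(\nabla_\sigma)_\sigma$, and analyticity becomes the vanishing of $\nabla_\sigma$ for $\sigma\neq\mathrm{id}$ \cite{Be16}. One then splits off cones inductively and counts the shifts. That argument is already short, and like ours it is a case of the K\"unneth formula. Tensor decompositions of this kind are classical in Lie algebra cohomology (cf.\ \cite{HS}). Our point is that the action need not be diagonalised. The differential involves only one linear form, the identity of $L$, so any complement of this form splits the complex in one step. This is Lemma \ref{lem:wedge}, which is the whole proof of Theorem \ref{thm:main}.

The larger saving is in the corollary. In \cite{St} it rests on Kohlhaase's comparison of group and Lie algebra cohomology \cite[Theorems 4.10 and 6.5]{Ko}, on an extension of that result to fields which are not spherically complete, and on derived base change and Galois descent to return to $K$. We use none of these. Instead we invert a distribution $u$, essentially a product of the quotients $\log(\gamma)/(\gamma-1)$. This leaves group cohomology unchanged, and afterwards $\gamma-1$ and $\log(\gamma)$ differ by a unit. So the group cohomology of $M$ is the Lie algebra cohomology of $M[1/u]$, to which Lemma \ref{lem:wedge} applies again. The quotients themselves are familiar from work of Berger \cite{Be03} and of Berger and Fourquaux \cite{BF}. The only results on distribution algebras that we quote are (D1) and (D2) in Section \ref{sec:prelim}.

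Since the comparison map is a product, it also determines cup products. Write $\iota\colon H^\bullet_{an}\to H^\bullet_{cts}$ for the natural map and $V_K:=K\otimes_LV$.

\begin{thm}\label{thm:cup}
We have $H^1_{cts}(K)=H^1_{an}(K)\oplus V_K$. For every $L$-analytic $M$ the map
\begin{align*}
H^\bullet_{an}(M)\otimes_K\ext^\bullet_KV_K&\to H^\bullet_{cts}(M),\\
\xi\otimes(\lambda_1\wedge\dots\wedge\lambda_n)&\mapsto\iota(\xi)\cup\lambda_1\cup\dots\cup\lambda_n
\end{align*}
is an isomorphism. If $H^0_{an}(M)=H^2_{an}(M)=0$, the cup product induces an isomorphism
$$H^1_{an}(M)\otimes_K\bigl(H^1_{cts}(K)/H^1_{an}(K)\bigr)\cong H^2_{cts}(M).$$
\end{thm}

In \cite[Theorem 1.3]{St} the last pairing is shown to be non-degenerate, and to give an isomorphism when $H^1_{an}(M)$ has dimension one. We do not treat the Dolbeault complex of \cite[Section 6]{St}, which is independent of these results.

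\section{Preliminaries on analytic modules and their cohomology}\label{sec:prelim}
Throughout, $F$ denotes either $\QQ_p$ or $L$.

\subsection{$(\varphi_L,\Gamma_L)$-modules}
We use the conventions of \cite[Section 2]{St}. Thus a $(\varphi_L,\Gamma_L)$-module $M$ is finite free over $\cR_K$ and carries commuting continuous semilinear actions of $\varphi_L$ and $\Gamma_L$, the linearisation of $\varphi_L$ being bijective. We identify $\Gamma_L$ with $o_L^\times$ by the Lubin--Tate character, and its Lie algebra with $L$. Let $\nabla_a$ be the operator by which $a\in L$ acts, and let $\nabla$ be the one for $a=1$. By definition, $M$ is $L$-analytic if
\begin{equation}\label{eq:an}
\nabla_a=a\nabla\qquad\text{for all }a\in L.
\end{equation}

\subsection{Lie algebra cohomology}
Let $N$ be any $L$-vector space with commuting $L$-linear endomorphisms $\nabla$ and $f$, and define $\nabla_a$ by \eqref{eq:an}. The $F$-Lie algebra cohomology of $N$ is computed by the Chevalley--Eilenberg complex \cite[Section 7.7]{We}. Its term $C^n_{F\Lie}(N)=\Alt^n_F(L,N)$ consists of the alternating $F$-multilinear maps $L^n\to N$. As the Lie algebra is abelian, the differential is
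\begin{equation}\label{eq:CE}
(\partial c)(a_0,\dots,a_n)=\sum_{i=0}^n(-1)^i\,\nabla_{a_i}c(a_0,\dots,\widehat{a_i},\dots,a_n).
\end{equation}
The complex $C^\bullet_{f,F\Lie}(N)$ is $\operatorname{cone}(f-1)[-1]$. It has terms $C^n_{F\Lie}(N)\oplus C^{n-1}_{F\Lie}(N)$ and differential $(x,y)\mapsto(\partial x,(f-1)x-\partial y)$.

\subsection{Continuous and analytic cohomology}
This subsection is not needed for Theorem \ref{thm:main}. Let $D^F$ be the commutative algebra of $K$-valued locally $F$-analytic distributions on $\Gamma_L$. It has an augmentation $\varepsilon\colon D^F\to K$, given by evaluation on the constant function $1$. It contains $\Gamma_L$ and, for $a\in L$, the distribution $\nabla_a\colon h\mapsto\frac{d}{dt}h(\exp(ta))|_{t=0}$. Write
$$\Gamma_L=\Delta\times\gamma_1^{\ZZ_p}\times\dots\times\gamma_d^{\ZZ_p}$$
with $\Delta$ finite. The logarithms $b_1,\dots,b_d\in L$ of $\gamma_1,\dots,\gamma_d\in o_L^\times$ form a $\QQ_p$-basis of $L$. We use two standard facts.
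\begin{enumerate}
\item[(D1)] (Amice, see \cite[Theorem 2.2]{ST}.) We have $D^{\QQ_p}=K[\Delta]\otimes_K\cO$, where $\cO$ is the ring of power series over $K$ in the variables $X_i=\gamma_i-1$ which converge on the open unit polydisc. In these coordinates $\nabla_{b_i}=\log(1+X_i)$.
\item[(D2)] (\cite[Section 1, after Lemma 1.2]{ST}.) The natural homomorphism $D^{\QQ_p}\to D^L$ is surjective, and \eqref{eq:an} holds in $D^L$.
\end{enumerate}

Let $A^F:=D^F[\Phi]$ be the polynomial ring, augmented by $\varepsilon(\Phi)=1$. An $L$-analytic $(\varphi_L,\Gamma_L)$-module is an $A^L$-module, with $\Phi$ acting as $\varphi_L$. This structure underlies the definition of its cohomology in \cite[Section 2.2]{St}, and it is all that we will use.

\begin{defn}
For an $A^L$-module $M$ put
$$C^\bullet_{cts}(M):=\Rhom_{A^{\QQ_p}}(K,M),\qquad C^\bullet_{an}(M):=\Rhom_{A^L}(K,M).$$
Their cohomology groups are $H^i_{cts}(M)$ and $H^i_{an}(M)$. The map $\iota$ is restriction along $A^{\QQ_p}\to A^L$, and the cup product is the Yoneda product.
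\end{defn}

This agrees with \cite[Definition 2.3]{St}, which uses the shifted cone of $\varphi_L-1$ on $\Rhom_{D^F}(K,M)$. Indeed, if $P_\bullet$ is a projective resolution of $K$ over $D^F$, then the cone of $\Phi-1$ on $P_\bullet[\Phi]$ is one over $A^F$.

\section{A preliminary result on alternating cochains}

\begin{lem}\label{lem:wedge}
Let $N$ be an $L$-vector space with commuting $L$-linear endomorphisms $\nabla$ and $f$. Then $(x,y)\otimes\omega\mapsto(x\wedge\omega,y\wedge\omega)$ is an isomorphism of complexes
$$C^\bullet_{f,L\Lie}(N)\otimes_L\ext^\bullet_LV\xrightarrow{\ \cong\ }C^\bullet_{f,\QQ_p\Lie}(N),$$
natural in $N$.
\end{lem}

\begin{proof}
Let $W:=\Hom_{\QQ_p}(L,L)$ and let $\ell\in W$ be the identity map. Then
$$C^\bullet_{\QQ_p\Lie}(N)=N\otimes_L\ext^\bullet_LW,\qquad C^\bullet_{L\Lie}(N)=N\otimes_L\ext^\bullet_L(L\ell).$$
Since $\nabla_a=\ell(a)\nabla$, formula \eqref{eq:CE} reads $\partial(m\otimes\eta)=\nabla m\otimes(\ell\wedge\eta)$ in both complexes. From $\ell(1)=1$ we get $W=L\ell\oplus V$, so $x\otimes\omega\mapsto x\wedge\omega$ is a bijection
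$$N\otimes_L\ext^\bullet_L(L\ell)\otimes_L\ext^\bullet_LV\to N\otimes_L\ext^\bullet_LW.$$
It satisfies $\partial(x\wedge\omega)=(\partial x)\wedge\omega$ and $f(x\wedge\omega)=(fx)\wedge\omega$. Hence it identifies the cones of $f-1$.
\end{proof}

\section{Localisation of augmented algebras}
We write $N_u:=N[1/u]$. Localisations are purely algebraic and carry no topology.

\begin{lem}\label{lem:loc}
Let $A$ be a commutative $K$-algebra with an augmentation $\varepsilon$, and let $u\in A$ satisfy $\varepsilon(u)=1$. For every $A$-module $N$ the localisation map $\Rhom_A(K,N)\to\Rhom_{A_u}(K,N_u)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
A projective resolution of $K$ over $A$ localises to one of $K_u=K$ over $A_u$, so the target is $\Rhom_A(K,N_u)$. It therefore suffices to show that $\Ext^\bullet_A(K,Z)=0$ when $Z$ is the kernel or the cokernel of $N\to N_u$. Every element of $Z$ is killed by a power of $u$, so $1-u$ is invertible on $Z$, with inverse $\sum_{n\geq0}u^n$. But $1-u$ kills $K$. Thus it acts on $\Ext^\bullet_A(K,Z)$ both bijectively and as zero.
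\end{proof}

From now on let $e:=|\Delta|^{-1}\sum_{\delta\in\Delta}\delta$ and
$$u:=e\prod_{i=1}^d\frac{\log(1+X_i)}{X_i}\in D^{\QQ_p}.$$
Then $\varepsilon(u)=1$. We also write $u$ for its image in $D^L$.

\begin{lem}\label{lem:reg}
The augmentation ideal of $D^{\QQ_p}_u$ is generated by the regular sequence $\nabla_{b_1},\dots,\nabla_{b_d}$. The augmentation ideal of $D^L_u$ is generated by the non-zero-divisor $\nabla$.
\end{lem}

\begin{proof}
The quotient $\cO/(X_1,\dots,X_j)$ is the ring of convergent series in the remaining variables, which is a domain. So $X_1,\dots,X_d$ is a regular sequence generating the augmentation ideal of $\cO$. Inverting the idempotent $e$ turns $D^{\QQ_p}$ into $\cO$, and inverting the other factors of $u$ makes each $\nabla_{b_i}=\log(1+X_i)$ a unit multiple of $X_i$. As localisation is exact, the first claim follows.

By (D2) the augmentation ideal of $D^L_u$ is then generated by the elements $b_i\nabla$, hence by $\nabla$. Multiplication by $\nabla$ on $D^L$ is the transpose of the operator $h(x)\mapsto xh'(x)$ on locally $L$-analytic functions on $o_L^\times$. This operator is surjective, because one can partition $o_L^\times$ into sufficiently small discs and integrate termwise on each. So multiplication by $\nabla$ is injective on $D^L$, and therefore on $D^L_u$.
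\end{proof}

\begin{cor}\label{cor:lie}
For every $A^L$-module $M$ there are natural quasi-isomorphisms
$$C^\bullet_{cts}(M)\simeq C^\bullet_{\Phi,\QQ_p\Lie}(M_u),\qquad C^\bullet_{an}(M)\simeq C^\bullet_{\Phi,L\Lie}(M_u).$$
\end{cor}

\begin{proof}
Let $Q^F_\bullet:=A^F_u\otimes_F\ext^\bullet_F(F\oplus L)$ be the Koszul complex of the $F$-linear map
$$F\oplus L\to A^F_u,\qquad(s,a)\mapsto s(\Phi-1)+\nabla_a.$$
By Lemma \ref{lem:reg} this map sends a basis to a regular sequence, beginning with $\Phi-1$, which generates the augmentation ideal. So $Q^F_\bullet$ is a free resolution of $K$ \cite[Corollary 4.5.5]{We}. By Lemma \ref{lem:loc}, $\Rhom_{A^F}(K,M)$ is computed by
$$\Hom_{A^F_u}(Q^F_\bullet,M_u)=\Alt^\bullet_F(F\oplus L,M_u).$$
If $v$ is the first coordinate on $F\oplus L$, then $(x,y)\mapsto x+v\wedge y$ identifies $C^\bullet_{\Phi,F\Lie}(M_u)$ with this complex.
\end{proof}

\section{Applications}
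Let $M$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_K$.

\subsection{Cohomology}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N=M$ in Lemma \ref{lem:wedge} and note that $\ext^n_LV$ has dimension $\binom{d-1}{n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $N=M_u$ and $f=\Phi$ in Lemma \ref{lem:wedge}. The isomorphism is $K$-linear by naturality, and by Corollary \ref{cor:lie} it reads
\begin{equation}\label{eq:cts}
C^\bullet_{an}(M)\otimes_L\ext^\bullet_LV\simeq C^\bullet_{cts}(M).
\end{equation}
Now pass to cohomology, noting that $C^\bullet_{\Phi,L\Lie}(M_u)$ lies in degrees $0,1,2$.
\end{proof}

\begin{rem}
In \cite[Section 5]{St} the groups $H^i_{cts}(M)$ and $H^i_{an}(M)$ are also described as the $\Gamma_L$-invariants of $H:=H^i(C^\bullet_{\varphi_L,F\Lie}(M))$, by means of Kohlhaase's theorem. This description follows from Corollary \ref{cor:lie} too. Being Koszul cohomology, $H$ is killed by every $\nabla_a$. We have $(\delta-1)u=0$ for $\delta\in\Delta$, and $(\gamma_j-1)u$ is a multiple of $\nabla_{b_j}$. The elements $\delta-1$ and $\gamma_j-1$ generate the augmentation ideal of $D^F$, which contains $u-1$. Hence $u$ acts on $H$ as a projector onto $H^{\Gamma_L}$, and
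$$H^{\Gamma_L}\cong H_u\cong H^i(C^\bullet_{\Phi,F\Lie}(M_u)).$$
\end{rem}

\subsection{Euler characteristics}
Suppose that the groups $H^i_{an}(M)$ are finite-dimensional. Corollary \ref{cor:main} gives
$$\sum_i\dim_KH^i_{cts}(M)\,t^i=(1+t)^{d-1}\sum_i\dim_KH^i_{an}(M)\,t^i.$$
Setting $t=-1$ shows that continuous cohomology has Euler characteristic zero when $L\neq\QQ_p$. This is the vanishing used in \cite[Section 5.2]{St} to distinguish it from Galois cohomology.

\subsection{Cup products}
\begin{proof}[Proof of Theorem \ref{thm:cup}]
Localisation at $u$ is exact and commutes with restriction along $A^{\QQ_p}\to A^L$. It therefore respects Yoneda products and $\iota$, and we may compute both with the resolutions $Q^F_\bullet$.

The inclusion $\QQ_p\oplus L\subset L\oplus L$ induces a map of resolutions $Q^{\QQ_p}_\bullet\to Q^L_\bullet$. So $\iota$ comes from the inclusion of $C^\bullet_{\Phi,L\Lie}$ in $C^\bullet_{\Phi,\QQ_p\Lie}$. For the trivial module $K$ the differentials of these complexes vanish, whence
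$$H^1_{an}(K)=Kv\oplus K\ell,\qquad H^1_{cts}(K)=\Hom_{\QQ_p}(\QQ_p\oplus L,K)=Kv\oplus K\ell\oplus V_K.$$

Let $\lambda\in H^1_{cts}(K)$. Contraction with $\lambda$ is a map $Q^{\QQ_p}_{\bullet+1}\to Q^{\QQ_p}_\bullet$ which anticommutes with the differential and lifts the cocycle $\lambda\colon Q_1^{\QQ_p}\to K$. The Yoneda product with $\lambda$ is thus computed, up to sign, by composing with this contraction. For a cocycle $c$ with values in $M_u$ we obtain
$$[c]\cup\lambda=\pm[c\wedge\lambda],$$
with a sign depending only on the degree of $c$. So the map in the theorem is well defined and agrees, up to a sign in each bidegree, with the isomorphism induced by \eqref{eq:cts}.

Finally, suppose that $H^0_{an}(M)=H^2_{an}(M)=0$. In degree two the isomorphism reads $H^1_{an}(M)\otimes_KV_K\cong H^2_{cts}(M)$. The products of $H^1_{an}(M)$ with $H^1_{an}(K)$ lie in $\iota(H^2_{an}(M))=0$. The pairing therefore factors through $H^1_{cts}(K)/H^1_{an}(K)\cong V_K$, which proves the last claim.
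\end{proof}

\end{document}
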